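# The exact order of the trapezoidal scheme and the range of convergence of θ-schemes for FBSDEs with polynomial growth drivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the θ-schemes for forward–backward SDEs whose driver is monotone and of polynomial growth.

For drivers that do not depend on $z$ and have a locally Lipschitz gradient, we determine the order of the trapezoidal scheme. If the forward coefficients are Lipschitz in space and $\alpha$-Hölder in time, $1/2\le\alpha\le1$, the order is exactly $1+\alpha$. In particular, the scheme has order two on uniform grids for Lipschitz, possibly degenerate, forward coefficients and a Lipschitz terminal function. This improves the order $7/4$ stated by Lionnet, dos Reis and Szpruch when $\alpha>3/4$, and shows that this order fails when $\alpha<3/4$.

We also show that, when the forward process has Gaussian tails, the untamed schemes with $0<\theta<1/2$ converge with order $1/2$ for drivers of growth degree $m<3$, and for $m=3$ on short horizons. The exponent $3$ is critical.

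## 1. Introduction

We consider the forward–backward stochastic differential equation (FBSDE)
$$X_s=x+\int_0^s b(r,X_r)\,dr+\int_0^s\sigma(r,X_r)\,dW_r,\tag{1.1}$$
$$Y_s=g(X_T)+\int_s^T f(r,X_r,Y_r,Z_r)\,dr-\int_s^T Z_r\,dW_r,\tag{1.2}$$
where $b,\sigma,g$ are Lipschitz in space and $f$ is monotone and of polynomial growth in $y$. Such systems represent reaction–diffusion PDEs, among them the Allen–Cahn and FitzHugh–Nagumo equations.

Their discretization by θ-schemes with step $h$ was analyzed by Lionnet, dos Reis and Szpruch (2015), cited below as [LRS]. The main result there, Theorem 4.2, has two parts. Part (i) gives the order $1/2$ for $\theta\in[1/2,1]$. Part (ii) states that, for $\theta=1/2$ and $f=f(y)\in C^2$ with a second derivative of polynomial growth, the error on $Y$ is $O(h^{\min\{7/4,\gamma\}})$. Here $\gamma$ is the strong order of the forward approximation. Later work on this class of drivers concerns modified explicit schemes of order $1/2$ [Lionnet, dos Reis and Szpruch (2018)].

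For Lipschitz drivers, second order is known for smooth coefficients [Zhao, Wang and Peng (2009), Chassagneux and Crisan (2014)]. Li, Yang and Zhao (2016) prove it for a Crank–Nicolson scheme under ellipticity, with $b,\sigma\in C_b^{3,6}$ and more than seven derivatives on $g$. Crisan and Manolarakis (2014) allow a Lipschitz $g$, with smooth coefficients and a grid refined near $T$. The last three works cover drivers depending on $z$, which our second-order result does not. Their proofs rest on Taylor expansions, which are unavailable when $b$ and $\sigma$ are only Lipschitz.

### A motivating example

Take $T=1$, $X_s=\int_0^s\sigma(r)\,dW_r$ in dimension one, and
$$g(x)=(x,0),\qquad f(y^1,y^2)=(0,\cos y^1).\tag{1.3}$$
Use the exact values of $X$ on the grid. Then $Y^1=X$, both for the equation and for the scheme. At time $0$, the second component of the solution equals $\int_0^1\varphi(s)\,ds$, where
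$$\varphi(s)=\mathbb E\cos X_s=\exp\Big(-\frac12\int_0^s\sigma(r)^2dr\Big),\tag{1.4}$$
and the scheme with $\theta=1/2$ returns the trapezoidal sum of $\varphi$.

If $\sigma$ is only $\alpha$-Hölder, this sum can be in error by a multiple of $h^{1+\alpha}$ (Appendix A.1). The hypotheses of [LRS] allow $\alpha=1/2$, so their part (ii) does not hold as stated. Its proof applies the classical trapezoidal remainder formula to the path $s\mapsto f(Y_s)$, which is not differentiable. Their part (i) does not use this step.

### Our contribution

- We prove that the trapezoidal scheme has error $O(h^{\min\{1+\alpha,\gamma\}})$, and that $1+\alpha$ is optimal for every $\alpha\in[1/2,1]$ (Theorem 4.1). The spatial assumptions are slightly weaker than those of [LRS, Theorem 4.2(ii)]. The bound holds in every $L^p$, with the maximum over the grid inside the norm. For time-homogeneous coefficients the order is $\min\{2,\gamma\}$, with no logarithmic loss.

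- The main step is a regularity theorem (Theorem 3.1): the function $s\mapsto\mathbb Ef(X_s,Y_s)$ belongs to the Besov space $B^{1+\alpha}_{1,\infty}$, without any ellipticity.

- Under a Gaussian tail condition, which holds when $\sigma$ is bounded, we extend [LRS, Theorem 4.2(i)] to every $\theta>0$. This covers growth degrees $m<3$, and $m=3$ on short horizons, and the driver may depend on $z$. Counterexamples show that none of these restrictions can be dropped (Theorem 4.2). We do not determine the best constant in the smallness condition for $m=3$.

Section 2 contains the assumptions and basic estimates, and Section 3 the regularity theorem. The schemes and the main results are stated in Section 4. Convergence is proved in Sections 5 and 6, and the counterexamples are in the Appendix.

## 2. Preliminaries

### 2.1. Notation

The process $W$ is a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$. In Sections 2 and 3 it is indexed by $[-T,\infty)$, because we shall move the initial time. The processes $X,Y,Z$ take values in $\mathbb R^d,\mathbb R^k,\mathbb R^{k\times d}$, and $|\cdot|$ is the Euclidean norm on each space. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and, on the time interval under consideration,
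$$\|U\|_{\mathcal S^p}=\big\|\sup_s|U_s|\big\|_p,\qquad \|U\|_{\mathcal H^p}=\Big\|\Big(\int|U_s|^2ds\Big)^{1/2}\Big\|_p .$$
We set $\Delta_\varepsilon\varphi(s)=\varphi(s+\varepsilon)-\varphi(s)$.

The constant $c$ may change from line to line. In Sections 2 and 3 it depends only on $T$, the dimensions, the constants in the assumptions and the moment exponent in use. We write $U\lesssim V$ for $U\le c(1+|x|)^cV$, where $x$ is the starting point. From Section 4 on, $c$ may depend on all the data, but never on $h$.

### 2.2. Setting

Let $L>0$, $m\ge1$ and $\alpha\in[1/2,1]$.

**(HX$_\alpha$)** We have $|b(t,0)|+|\sigma(t,0)|\le L$ and
$$|b(t,x)-b(t',x')|+|\sigma(t,x)-\sigma(t',x')|\le L(|t-t'|^\alpha+|x-x'|).$$

**(HY)** The function $g$ is $L$-Lipschitz, $|g(0)|+|f(t,0,0,0)|\le L$, and
$$\begin{aligned}
\langle y-y',f(t,x,y,z)-f(t,x,y',z)\rangle&\le L|y-y'|^2,\\
|f(t,x,y,z)-f(t',x',y,z')|&\le L(|t-t'|^{1/2}+|x-x'|+|z-z'|),\\
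|f(t,x,y,z)-f(t,x,y',z)|&\le L(1+|y|^{m-1}+|y'|^{m-1})|y-y'|.
\end{aligned}$$

**(HY1)** Assumption (HY) holds, $f=f(x,y)$ is of class $C^1$, and
$$|\nabla f(\xi)-\nabla f(\xi')|\le L(1+|\xi|+|\xi'|)^m|\xi-\xi'|,\qquad \xi,\xi'\in\mathbb R^{d+k}.$$

Assumptions (HX$_{1/2}$) and (HY) are (HX0) and (HY0$_{\rm loc}$) of [LRS]. The drivers of their Theorem 4.2(ii) satisfy (HY1), after increasing $L$ and $m$. A driver that depends on $t$ as regularly as on $x$ is covered by adding time as a coordinate of $X$.

### 2.3. Basic results

Until the end of Section 3 we assume (HX$_\alpha$) and (HY1). We extend $b,\sigma$ to all times by keeping them constant in time before $0$ and after $T$. For $-T\le t\le\tau\le T$, let
$$M^{t,x,\tau}=(X^{t,x},Y^{t,x,\tau})$$
denote the solution started from $x$ at time $t$ with horizon $\tau$, and put $u(t,x;\tau)=Y_t^{t,x,\tau}$.

We use the following facts, which combine the usual SDE estimates with results of Pardoux (1999) and Briand and Carmona (2000); see [LRS, Section 2.3]. For $p\ge2$,
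$$\|M\|_{\mathcal S^p}\le c(1+|x|),\qquad Y_s=u(s,X_s;\tau).\tag{2.1}$$
If $M'$ is the solution on the same interval for data $(x',b',\sigma',g',f')$ satisfying the same assumptions, then
$$\begin{aligned}\|M-M'\|_{\mathcal S^p}\le c\,\Big\|&|x-x'|+|g-g'|(X_\tau)+\Big(\int_t^\tau|\sigma-\sigma'|^2(r,X_r)\,dr\Big)^{1/2}\\&+\int_t^\tau\big(|b-b'|(r,X_r)+|f-f'|(M_r)\big)dr\Big\|_p.\end{aligned}\tag{2.2}$$
In particular, $u$ is $c$-Lipschitz in $x$ and $|u(t,x;\tau)|\le c(1+|x|)$.

**Lemma 2.1 (Changes of time).**

(i) *Let $\varepsilon\in\mathbb R$, and let $M'$ be defined as $M=M^{t,x,\tau}$ but with coefficients $b(\cdot+\varepsilon,\cdot)$ and $\sigma(\cdot+\varepsilon,\cdot)$. Then $\|M'-M\|_{\mathcal S^p}\le c|\varepsilon|^\alpha$, and $M'_s$ has the law of $M^{t+\varepsilon,x,\tau+\varepsilon}_{s+\varepsilon}$. In particular,*
$$|u(t+\varepsilon,x;\tau+\varepsilon)-u(t,x;\tau)|\le c|\varepsilon|^\alpha.$$

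(ii) *For $0<\varepsilon\le\tau-t$,*
$$|u(t,x;\tau)-u(t,x;\tau-\varepsilon)|\lesssim\varepsilon^\alpha+\varepsilon(\tau-t)^{-1/2}.$$

*Proof.* Part (i) follows from (2.2) and uniqueness in law.

For (ii), let $\lambda=1-\varepsilon/(\tau-t)$ and $\vartheta(r)=t+\lambda(r-t)$. By Brownian scaling, $u(t,x;\tau-\varepsilon)$ is the initial value of the backward component of the system on $[t,\tau]$ with data
$$\lambda b(\vartheta(\cdot),\cdot),\qquad\sqrt\lambda\,\sigma(\vartheta(\cdot),\cdot),\qquad g,\qquad\lambda f.$$
We have $|\vartheta(r)-r|\le\varepsilon$ and $1-\sqrt\lambda\le1-\lambda$. By (2.2), the difference is therefore $\lesssim\varepsilon^\alpha+(1-\lambda)\sqrt{\tau-t}$. ∎

We call the data *smooth* if they are $C^\infty$ and if they and all their derivatives are bounded when $y$ ranges over a bounded set. In this case $u$ is bounded, by monotonicity, so $f$ may be cut off in $y$ without changing $u$. The classical theory then applies [Pardoux and Peng (1992), with repeated differentiation in $x$]. The function $u(\cdot,\cdot;\tau)$ is smooth, its derivatives are bounded uniformly in $\tau$, and
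$$\partial_su+\tfrac12\sum_lD^2u(\sigma_l,\sigma_l)+\nabla u\,b+f(x,u)=0,\tag{2.3}$$
where the $\sigma_l$ are the columns of $\sigma$. Our constants will not depend on these bounds on higher derivatives.

General data are locally uniform limits of smooth data satisfying the assumptions with $cL$ in place of $L$. Indeed, take $\chi\in C_b^\infty(\mathbb R^d;\mathbb R^d)$ equal to the identity near $0$, replace $x$ by $n\chi(x/n)$ in each coefficient, and mollify. By (2.2) and dominated convergence, the solutions converge in every $\mathcal S^p$.

## 3. Time regularity of the expected driver

**Theorem 3.1.** *Let (HX$_\alpha$) and (HY1) hold. Fix $t_*\in[0,T)$ and set $\varphi(s)=\mathbb Ef(M_s^{t_*,x,T})$. Then $|\varphi(s)-\varphi(s')|\lesssim|s-s'|$ and*
$$\int_{t_*}^{T-5\varepsilon}|\Delta_\varepsilon^5\varphi(s)|\,ds\lesssim\varepsilon^{1+\alpha},\qquad 0<5\varepsilon\le T-t_*.\tag{3.1}$$

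Both inequalities are preserved by the approximation above. *We therefore assume throughout this section that the data are smooth.*

### 3.1. Path regularity

The process $M=M^{t,x,\tau}$ satisfies $dM=\beta\,ds+\zeta\,dW$, where
$$\beta_s=\big(b(s,X_s),-f(M_s)\big),\qquad\zeta_s=\big(\sigma(s,X_s),P_s\sigma(s,X_s)\big),\qquad P_s=\nabla u(s,X_s;\tau).$$
Since $|P|\le c$, we have $\|\beta_s\|_p+\|\zeta_s\|_p\lesssim1$. Part (i) of the next lemma is a form of the path regularity theorem of Zhang (2004); compare [LRS, Theorem 3.5].

**Lemma 3.2.**

(i) *There is a measure $\mu$ on $[t,\tau]$, of mass $\lesssim1$, such that $\|\zeta_{r'}-\zeta_r\|_2^2\le\mu([r,r'])$ for $r\le r'$.*

(ii) *If $\alpha=1$, then $\|Y^{t,x,\tau}-Y^{t,x,\tau-\varepsilon}\|_{\mathcal H^4}\lesssim\varepsilon$, the norm being taken on $[t,\tau-\varepsilon]$.*

*Proof.* Let $X^*=1+\sup_{[t,\tau]}|X_s|$ and $Q^l_s=D^2u(\sigma_l,\cdot)(s,X_s)$. Differentiating (2.3) and applying Itô's formula gives
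$$dP=-\Gamma\,ds+\sum_lQ^l\,dW^l,\qquad\Gamma=\sum_lQ^l\nabla\sigma_l+P\nabla b+\nabla_xf+\nabla_yf\,P .$$
Thus $|\Gamma|\le c|Q|+c(X^*)^c$. Itô's formula for $|P|^2$ and Young's inequality yield
$$\frac12\int_t^\tau|Q|^2ds\le c(X^*)^c+2\Big|\sum_l\int_t^\tau\langle P,Q^l\rangle\,dW^l\Big|.$$
As $|P|\le c$ and $Q$ is bounded, the Burkholder–Davis–Gundy inequality gives
$$\|Q\|_{\mathcal H^p}\lesssim1\qquad\text{for every }p\geq 2.\tag{3.2}$$

*Proof of (i).* Write $\sigma_r=\sigma(r,X_r)$. Since $\alpha\ge1/2$,
$$\|\sigma_{r'}-\sigma_r\|_2^2\lesssim r'-r.\tag{3.3}$$
It remains to bound $(P_{r'}-P_r)\sigma_r$. The factor $\sigma_r$ is $\mathcal F_r$-measurable, so Itô's isometry gives
$$\|(P_{r'}-P_r)\sigma_r\|_2^2\le c\int_r^{r'}\mathbb E\big[(X^*)^c(1+|Q_s|^2)\big]ds .$$
By (3.2), the last integrand defines a measure of mass $\lesssim1$.

*Proof of (ii).* Fix $(s,y)$. Lemma 2.1(i) gives
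$$|u(s,y;\tau'-\eta)-u(s,y;\tau')|\le c\eta+|u(s+\eta,y;\tau')-u(s,y;\tau')|.$$
Hence $\tau'\mapsto u(s,y;\tau')$ is Lipschitz, with derivative bounded almost everywhere by $c+|\partial_su(s,y;\tau')|$. Write $Q^{\tau'}$ for the process $Q$ with horizon $\tau'$. By (2.3),
$$|Y^{t,x,\tau}_s-Y^{t,x,\tau-\varepsilon}_s|\le c(X^*)^c\int_{\tau-\varepsilon}^\tau(1+|Q_s^{\tau'}|)\,d\tau'.$$
We conclude by (3.2) and the inequalities of Minkowski and Hölder. ∎

### 3.2. A freezing lemma

The next lemma bounds second differences in time of $\mathbb E[F(M_s)w_s]$ when $F$ is only locally Lipschitz. We compare $M$ with a conditionally Gaussian process obtained by freezing its coefficients. This idea comes from Fournier and Printems (2010), and its use with higher differences from Debussche and Romito (2014); see also Romito (2017). Here we apply it at every dyadic scale and sum the errors.

**Lemma 3.3.** *Let $0<2\varepsilon\le\delta\le T$, $I=[s_0,s_0+\delta]$ and $J=[s_0-\delta,s_0+2\delta]$. Let*
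$$dM=\beta\,dr+\zeta\,dW,\qquad dw=\beta^w\,dr+\eta\,dW$$
*be vector-valued Itô processes on $J$, with $\|\eta\|_{\mathcal H^2}<\infty$, and let $F$ be a matrix-valued function. Assume that, for some $\Lambda\ge1$ and $q\ge0$:*

- *$\|M_r\|_{4q+4}+\|\beta_r\|_{4q+4}+\|\zeta_r\|_{4q+4}\le\Lambda$ for $r\in J$;*
- *$\|\zeta_{r'}-\zeta_r\|_2^2\le\mu([r,r'])$ for a measure $\mu$ with $\mu(J)\le\Lambda$;*
- *$|F(0)|\le\Lambda$ and $|F(\xi)-F(\xi')|\le\Lambda(1+|\xi|+|\xi'|)^q|\xi-\xi'|$.*

*Set*
$$G(r)=\mathbb E[F(M_r)w_r],\qquad[w]=\sup_J\|w_r\|_4+\sqrt\delta\,\sup_J\|\beta^w_r\|_2 .$$
*Then the following hold with $C=c\Lambda^c$, where $c$ depends only on $q$, $T$ and the dimensions.*

(i) *$\displaystyle\int_I|\Delta^2_\varepsilon G(s)|\,ds\le C\varepsilon\sqrt\delta\,[w]$.*

(ii) *If $w\equiv1$ and $\mu(dr)\le\Lambda\,dr$, then $|\Delta_\varepsilon^2G(s_0)|\le C(\varepsilon+\varepsilon^2\delta^{-3/2})$.*

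*Proof.* We may assume that $\mu$ dominates Lebesgue measure. Define
$$\nu(dr)=\|\eta_r\|_2^2\,dr+[w]^2\mu(dr)\quad\text{on }J,\qquad M^r_{r'}=M_r+\zeta_r(W_{r'}-W_r).$$
The equation for $w$ gives $\|\int_J\eta\,dW\|_2\le c[w]$, so $\nu(J)\le C[w]^2$. For $r\le r'$ in $J$, Itô's isometry gives
$$\|w_{r'}-w_r\|_2\le c\,\nu([r,r'])^{1/2},\qquad\|M_{r'}-M^r_{r'}\|_2\le C\sqrt{r'-r}\;\mu([r,r'])^{1/2}.\tag{3.4}$$

Let $\mathcal N_\lambda$ be the centered Gaussian density on $\mathbb R^d$ with covariance $\lambda I_d$. For $\varepsilon\le\lambda\le\delta$, put
$$\kappa_\lambda=\mathcal N_{\lambda+2\varepsilon}-2\mathcal N_{\lambda+\varepsilon}+\mathcal N_\lambda,\qquad K_\lambda(\xi,z)=\int F(\xi+zv)\kappa_\lambda(v)\,dv .$$
From $|\partial_\lambda^2\mathcal N_\lambda|\le c\lambda^{-2}\mathcal N_{2\lambda}$ we obtain $|\kappa_\lambda|\le c(\varepsilon/\lambda)^2\mathcal N_{6\lambda}$. Moreover $\int\kappa_\lambda=0$. Therefore
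$$\begin{aligned}|K_\lambda(\xi,z)|&\le C(\varepsilon/\lambda)^2\sqrt\lambda\,(1+|\xi|+|z|)^{q+1},\\
|K_\lambda(\xi,z)-K_\lambda(\xi',z')|&\le C(\varepsilon/\lambda)^2\big(|\xi-\xi'|+\sqrt\lambda|z-z'|\big)(1+|\xi|+|\xi'|+|z|+|z'|)^q.\end{aligned}\tag{3.5}$$
Fix $s\in I$ and set
$$D(\lambda)=\mathbb E[K_\lambda(M_{s-\lambda},\zeta_{s-\lambda})w_{s-\lambda}],\qquad\nu_\lambda(s)=\nu(J\cap[s-2\lambda,s+2\lambda]).$$

*The smallest scale.* For $r=s-\varepsilon$ and $r'=s+j\varepsilon$, $j=0,1,2$,
$$\begin{aligned}G(r')-\mathbb E[F(M^r_{r'})w_r]={}&\mathbb E[F(M_r)(w_{r'}-w_r)]+\mathbb E[(F(M_{r'})-F(M_r))(w_{r'}-w_r)]\\&+\mathbb E[(F(M_{r'})-F(M^r_{r'}))w_r].\end{aligned}$$
Only the drift of $w$ contributes to the first term on the right. In the second term, $\|F(M_{r'})-F(M_r)\|_2\le C\sqrt\varepsilon$. In the third, we use Hölder's inequality with exponents $4,2,4$. The second difference in $j$ of $\mathbb E[F(M^r_{r'})w_r]$ is $D(\varepsilon)$. Hence (3.4) gives
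$$|\Delta^2_\varepsilon G(s)-D(\varepsilon)|\le C\varepsilon\sup_J\|\beta^w\|_2+C\sqrt\varepsilon\,\nu_\varepsilon(s)^{1/2}.$$

*From one scale to the next.* Let $2\lambda\le\delta$, $r=s-2\lambda$ and $r'=s-\lambda$. Since $\kappa_{2\lambda}=\mathcal N_\lambda*\kappa_\lambda$, we have $D(2\lambda)=\mathbb E[K_\lambda(M^r_{r'},\zeta_r)w_r]$. Thus
$$D(\lambda)-D(2\lambda)=\mathbb E[K_\lambda(M_{r'},\zeta_{r'})(w_{r'}-w_r)]+\mathbb E\big[\big(K_\lambda(M_{r'},\zeta_{r'})-K_\lambda(M^r_{r'},\zeta_r)\big)w_r\big].$$
By (3.4) and (3.5), its norm is at most $C(\varepsilon/\lambda)^2\sqrt\lambda\,\nu_\lambda(s)^{1/2}$.

*The largest scale.* For $\delta/2<\lambda\le\delta$, (3.5) gives $|D(\lambda)|\le C\varepsilon^2\delta^{-3/2}[w]$.

Summing over the scales $\lambda=2^j\varepsilon\le\delta$, $j\ge0$, we find
$$|\Delta^2_\varepsilon G(s)|\le C\varepsilon\sup_J\|\beta^w\|_2+C\varepsilon^2\delta^{-3/2}[w]+C\sum_\lambda(\varepsilon/\lambda)^2\sqrt\lambda\,\nu_\lambda(s)^{1/2}.$$
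Note that $\sum_\lambda(\varepsilon/\lambda)^2\lambda\le2\varepsilon$. In case (ii) we have $\beta^w=0$ and $\nu_\lambda\le C\lambda$, which proves the claim. For (i), integrate over $I$. The first two terms contribute at most $C\varepsilon\sqrt\delta\,[w]$. For the sum, the Cauchy–Schwarz inequality and Fubini's theorem give
$$\int_I\nu_\lambda(s)^{1/2}ds\le\big(4\lambda\delta\,\nu(J)\big)^{1/2}\le C\sqrt{\lambda\delta}\,[w].\qquad∎$$

We shall mostly apply the lemma to a pair $(M,M')$ of solutions with the same driver, both defined on $J$ and driven by the same $W$. The pair satisfies the hypotheses by Lemma 3.2(i). Taking
$$F(\xi,\xi')=\int_0^1\nabla f(\xi+v(\xi'-\xi))\,dv,\qquad w=M'-M,$$
we obtain
$$\int_I\big|\Delta_\varepsilon^2\,\mathbb E[f(M'_s)-f(M_s)]\big|\,ds\lesssim\varepsilon\sqrt\delta\,[M'-M].\tag{3.6}$$
The implied constant is polynomial in both starting points.

### 3.3. Proof of Theorem 3.1

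Itô's formula for $f(M)$ and the moment bounds on $\beta,\zeta$ give $|\varphi'|\lesssim1$. It remains to prove (3.1). We trade differences in the running time for differences in the initial time and in the horizon.

**Step 1. Reduction to three estimates.** Let $\Phi(t,s,\tau;x)=\mathbb Ef(M_s^{t,x,\tau})$. Consider the commuting operators that act on $\Phi$ by the substitutions
$$A:\ t\mapsto t-\varepsilon,\qquad S:\ s\mapsto s+\varepsilon,\qquad B:\ \tau\mapsto\tau-\varepsilon .$$
Then
$$\Delta_\varepsilon=S-1=(S-AB)+(A-1)+A(B-1).$$
Every term in the expansion of the cube of this sum is divisible by one of the operators
$$\mathcal O\in\{S-AB,\ (A-1)^2,\ (B-1)^2\}.$$
The quotient is a polynomial of degree at most $3$ in each of $A,S,B$. We claim that, for each such $\mathcal O$,
$$\int_{t+8\varepsilon}^{\tau-8\varepsilon}|\Delta^2_\varepsilon\,\mathcal O\Phi(t,s,\tau;x)|\,ds\lesssim\varepsilon^{1+\alpha},\tag{3.7}$$
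uniformly in $t\in[t_*-3\varepsilon,t_*]$ and $\tau\in[T-3\varepsilon,T]$, provided $22\varepsilon\le T-t_*$.

The claim bounds the part of (3.1) over $[t_*+8\varepsilon,T-14\varepsilon]$. The remaining part, which is everything if $22\varepsilon>T-t_*$, has length at most $22\varepsilon$. There $|\Delta^5_\varepsilon\varphi|\lesssim\varepsilon$, so it contributes $\lesssim\varepsilon^2$. Thus (3.7) implies (3.1).

Call $I=[s_0,s_0+\delta]$ a *block* if
$$\delta\in\{2\varepsilon,4\varepsilon,8\varepsilon,\dots\},\qquad t\le s_0-2\delta,\qquad s_0+4\delta\le\tau .$$
Given $s\in[t+8\varepsilon,\tau-8\varepsilon]$, choose such a $\delta$ with $4\delta\le\min\{s-t,\tau-s\}<8\delta$. The cell of the lattice $\delta\mathbb Z$ containing $s$ is then a block. So the range of integration in (3.7) is covered by blocks, with at most ten of each length. Since
$$\sum_{\delta\le T}\big(\varepsilon^{1+\alpha}\sqrt\delta+\varepsilon^3/\delta\big)\le c\,\varepsilon^{1+\alpha},$$
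it suffices to bound the integral over a block by a multiple of
$$\varepsilon^{1+\alpha}\sqrt\delta+\varepsilon^3/\delta.\tag{3.8}$$
From now on $I$ is a block and $J$ is as in Lemma 3.3.

**Step 2. The operator $S-AB$.** Let $M=M^{t-\varepsilon,x,\tau-\varepsilon}$, and let $M'$ be the solution with coefficients shifted by $\varepsilon$. By Lemma 2.1(i),
$$(S-AB)\Phi(t,s,\tau;x)=\mathbb E[f(M'_s)-f(M_s)].$$
The same lemma, with the assumptions on $b$ and $f$, gives $[M'-M]\lesssim\varepsilon^\alpha$. By (3.6), the integral over $I$ is $\lesssim\varepsilon^{1+\alpha}\sqrt\delta$.

**Step 3. The operator $(A-1)^2$.** Let $r=s_0-\delta$. For a measurable $\psi:I\to\mathbb R^k$ with $|\psi|\le1$, define
$$H(y)=\int_I\langle\psi(s),\Delta_\varepsilon^2\Phi(r,s,\tau;y)\rangle\,ds .$$
Applying (3.6) and (2.2) to $M^{r,y,\tau}$ and $M^{r,y',\tau}$ gives
$$|H(y)-H(y')|\le c\,\varepsilon\sqrt\delta\,(1+|y|+|y'|)^c|y-y'|.\tag{3.9}$$
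By the Markov property, for $j=0,1,2$,
$$\int_I\langle\psi(s),\Delta^2_\varepsilon A^j\Phi(t,s,\tau;x)\rangle\,ds=\mathbb EH(X_r^{t-j\varepsilon,x}).$$
By (3.9) and Lemma 2.1(i), applied with the shift $-j\varepsilon$,
$$\big|\mathbb EH(X_r^{t-j\varepsilon,x})-\mathbb EH(X^{t,x}_{r+j\varepsilon})\big|\lesssim\varepsilon^{1+\alpha}\sqrt\delta .$$
Now apply Lemma 3.3(ii) at the point $r$, to the process $X^{t,x}$ and the function $(H-H(0))/(\varepsilon\sqrt\delta)$. Its hypotheses hold by (3.3), (3.9) and $t\le r-\delta$. It shows that the second difference in $j$ of $\mathbb EH(X^{t,x}_{r+j\varepsilon})$ is
$$\lesssim\varepsilon\sqrt\delta\,(\varepsilon+\varepsilon^2\delta^{-3/2}).$$
Taking the supremum over $\psi$ gives the bound (3.8).

**Step 4. The operator $(B-1)^2$.** Let $M^j=M^{t,x,\tau-j\varepsilon}$ for $j=0,1,2$. These processes have the same forward component, and
$$(B-1)^2\Phi=\mathbb E[f(M^2_s)-2f(M_s^1)+f(M^0_s)].$$
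For $s\in J$ we have $\tau-2\varepsilon-s\ge\delta$. Lemma 2.1(ii) and (2.1) therefore give, for $j=0,1$,
$$\|M^{j+1}_s-M^j_s\|_4+\|f(M^{j+1}_s)-f(M^j_s)\|_2\lesssim\varepsilon^\alpha+\varepsilon\delta^{-1/2}.\tag{3.10}$$

*The case $\alpha<1$.* By (3.6) and (3.10), the integral over $I$ is $\lesssim\varepsilon^{1+\alpha}\sqrt\delta+\varepsilon^2$. There are at most $c\log(T/\varepsilon)$ blocks, and $\varepsilon^2\log(T/\varepsilon)\le c\varepsilon^{1+\alpha}$. This proves (3.7).

*The case $\alpha=1$.* We must remove the logarithm. Let $w=M^2-2M^1+M^0$. Taylor's formula at $M^1_s$ gives
$$(B-1)^2\Phi=\mathbb E[\nabla f(M^1_s)w_s]+R(s),$$
$$|R(s)|\le c\,\mathbb E\big[(X^*)^c\big(|M^0_s-M^1_s|^2+|M^2_s-M^1_s|^2\big)\big],$$
with $X^*$ as in the proof of Lemma 3.2. By Lemma 3.2(ii) and the Cauchy–Schwarz inequality, $\int_t^{\tau-2\varepsilon}|R|\,ds\lesssim\varepsilon^2$. So the total contribution of $R$ to (3.7) is $\lesssim\varepsilon^2$.

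For the other term we show that
$$[w]\lesssim\varepsilon+\varepsilon^2\delta^{-3/2}.\tag{3.11}$$
By (3.10), $\sqrt\delta\,\|\beta^w_s\|_2\lesssim\varepsilon$ on $J$. To bound $w_s$ itself, fix $s\in J$ and $y\in\mathbb R^d$, and write
$$u(s,y;\tau-j\varepsilon)=\mathbb Eg(X^{s,y}_{\tau-j\varepsilon})+\int_s^{\tau-j\varepsilon}\mathbb Ef\big(X_r^{s,y},u(r,X^{s,y}_r;\tau-j\varepsilon)\big)\,dr .$$
By Lemma 3.3(ii) at the point $\tau-2\varepsilon$, the second difference in $j$ of the first term is at most $c(1+|y|)^c(\varepsilon+\varepsilon^2\delta^{-3/2})$. By Lemma 2.1(ii), the integrals for two consecutive horizons $\tau'$ and $\tau'-\varepsilon$ differ by at most
$$c(1+|y|)^c\Big(\varepsilon+\int_s^{\tau'-\varepsilon}\big(\varepsilon+\varepsilon(\tau'-r)^{-1/2}\big)dr\Big)\le c(1+|y|)^c\varepsilon .$$
Substituting $y=X_s^{t,x}$ proves (3.11). Lemma 3.3(i), applied to $M^1$, $F=\nabla f$ and $w$, now gives the bound (3.8). This completes the proof of (3.7) and of the theorem. ∎

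## 4. Numerical discretization and main results

### 4.1. The schemes

Let $h=T/N$, $t_i=ih$, $\mathbb E_i=\mathbb E[\,\cdot\,|\mathcal F_{t_i}]$ and $\Delta W_{i+1}=W_{t_{i+1}}-W_{t_i}$. As in [LRS], we take as given $\mathcal F_{t_i}$-measurable approximations $X_i$ such that, for some $\gamma\ge1/2$ and every $p\ge2$,
$$\max_i\|X_{t_i}-X_i\|_p\le c_ph^\gamma.\tag{4.1}$$
Any value of $\gamma$ can be reached, by exact simulation or by running the Euler scheme on a finer grid. This does not increase the number of backward steps.

Write $f_i=f(t_i,X_i,Y_i,Z_i)$ and $V_i=Y_i+(1-\theta)hf_i$. The θ-scheme of [LRS] is defined by $Y_N=g(X_N)$, $Z_N=0$ and
$$Y_i=\mathbb E_iV_{i+1}+\theta hf_i,\qquad Z_i=\frac1h\mathbb E_i[V_{i+1}\Delta W_{i+1}^\top].\tag{4.2}$$
Let $\theta>0$ and $\theta hL\le1/2$. The map $y\mapsto y-\theta hf(t,x,y,z)$ is continuous and strongly monotone, so (4.2) has a unique solution. Taking the inner product with $Y_i$ in (4.2), and separately eliminating $f_i$, we get
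$$|Y_i|\le\frac{|\mathbb E_iV_{i+1}|+h|f(t_i,X_i,0,Z_i)|}{1-\theta hL},\qquad\theta V_i=Y_i-(1-\theta)\mathbb E_iV_{i+1}.\tag{4.3}$$
By backward induction, the scheme has finite moments of all orders for each fixed $N$.

With $\bar Z_{t_i}=h^{-1}\mathbb E_i\int_{t_i}^{t_{i+1}}Z_s\,ds$, the error criterion of [LRS] is
$$\mathrm{ERR}=\Big(\max_i\|Y_{t_i}-Y_i\|_2^2+h\sum_{i<N}\|\bar Z_{t_i}-Z_i\|_2^2\Big)^{1/2}.$$

### 4.2. Main convergence results

**Theorem 4.1 (Exact order of the trapezoidal scheme).** *Let $\theta=1/2$ and $\alpha\in[1/2,1]$.*

(i) *Under (HX$_\alpha$) and (HY1), for every $p\ge2$ there is a constant $c$ such that, whenever $hL\le1$,*
$$\Big\|\max_{0\le i\le N}|Y_{t_i}-Y_i|\Big\|_p\le c\,h^{\min\{1+\alpha,\gamma\}}.$$

(ii) *There are data satisfying these assumptions, with $f=f(y)\in C_b^\infty$, $g$ linear, $\sigma$ uniformly elliptic and $X_i=X_{t_i}$, for which*
$$\limsup_{N\to\infty}\;h^{-1-\alpha}\max_i\|Y_{t_i}-Y_i\|_2>0 .$$

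For $\theta<1/2$ we use the following tail condition, in which $a>0$.

**(HG$_a$)** $\sup_N\mathbb E\exp(a\max_i|X_i|^2)<\infty$.

**Theorem 4.2 (The range $0<\theta<1/2$).** *Let $\theta\in(0,1/2)$.*

(i) *Let (HX$_{1/2}$), (HY) and (HG$_a$) hold. Assume that $m<3$, or that $m=3$ and*
$$a>c_*T\log(20/\theta^2),\tag{4.4}$$
*where $c_*$ depends only on $L$ and an upper bound for $T$. Then $\mathrm{ERR}\le c\,h^{1/2}$ for all small $h$.*

(ii) *Let $k=1$ and $f(y)=-|y|^{m-1}y$. In each of the following cases there are $b,\sigma$ satisfying (HX$_1$) and a Lipschitz $g$ such that, with $X_i=X_{t_i}$, $\limsup_N\mathrm{ERR}=\infty$:*

- *$m>3$, with (HG$_a$) holding for any prescribed $a$;*
- *$m=3$, with (HG$_a$) holding for some $a>0$;*
- *$m>1$, with no tail condition.*

**Remark 4.3.** Suppose that $\sigma$ is bounded and that $X_i$ is the exact value or the Euler approximation. By Gronwall's lemma,
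$$\max_i|X_i|\le e^{LT}\big(|x|+LT+\sup_s|\mathcal M_s|\big),$$
where $\mathcal M$ is a stochastic integral with integrand bounded by $\|\sigma\|_\infty$. The exponential martingale inequality then gives (HG$_a$) for every $a<e^{-2LT}/(2dT\|\sigma\|_\infty^2)$. Thus (4.4) can be met when $T\|\sigma\|_\infty$ is small. For the Allen–Cahn and FitzHugh–Nagumo equations, every scheme with $\theta>0$ therefore converges without taming on a short enough horizon, even for unbounded Lipschitz $g$.

## 5. Convergence of the trapezoidal scheme

Throughout this section, $\theta=1/2$ and (HX$_\alpha$), (HY1) hold. We write $M=(X,Y)$ for the solution of (1.1)–(1.2).

### 5.1. The accumulated quadrature error

We estimate the quadrature error over the whole of $[t_i,T]$ at once, so as to retain the cancellation between steps. Set
$$\rho_i=\mathbb E_i\Big[\int_{t_i}^Tf(M_s)\,ds-\frac h2\sum_{j=i}^{N-1}\big(f(M_{t_j})+f(M_{t_{j+1}})\big)\Big].$$

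**Proposition 5.1.** *For every $i$, $|\rho_i|\le c(1+|X_{t_i}|)^c\,h^{1+\alpha}$.*

*Proof.* Let $i<N$. By the Markov property, $\rho_i$ is the error of the trapezoidal rule on $[t_i,T]$ for the function $\varphi$ of Theorem 3.1, with $t_*=t_i$ and $x=X_{t_i}$.

Subtract from $\varphi$ its affine interpolant at $t_i$ and $T$, and extend the result by zero. This gives a function $\psi$ on $\mathbb R$, with Lipschitz constant $\lesssim1$, such that
$$\rho_i=\int_{\mathbb R}\psi(s)\,ds-h\sum_{j\in\mathbb Z}\psi(jh).$$
If $[s,s+5\varepsilon]\subset[t_i,T]$, then $\Delta^5_\varepsilon\psi(s)=\Delta^5_\varepsilon\varphi(s)$. The points $s$ for which $[s,s+5\varepsilon]$ contains $t_i$ or $T$ form a set of length at most $10\varepsilon$, on which $|\Delta_\varepsilon^5\psi|\lesssim\varepsilon$. Elsewhere $\Delta^5_\varepsilon\psi=0$. Hence Theorem 3.1 gives
$$\|\Delta^5_\varepsilon\psi\|_{L^1(\mathbb R)}\lesssim\varepsilon^{1+\alpha},\qquad0<\varepsilon\le T .$$
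Let $\hat\psi(\omega)=\int e^{-\mathrm i\omega s}\psi(s)\,ds$. It follows that $|e^{\mathrm i\varepsilon\omega}-1|^5|\hat\psi(\omega)|\lesssim\varepsilon^{1+\alpha}$. For an integer $l\ne0$, take $\omega=2\pi l/h$ and $\varepsilon=h/(2|l|)$. Then
$$|\hat\psi(2\pi l/h)|\lesssim(h/|l|)^{1+\alpha}.$$
These numbers are summable and $\psi$ is continuous with compact support. The Poisson summation formula therefore applies, and gives
$$|\rho_i|\le\sum_{l\ne0}|\hat\psi(2\pi l/h)|\lesssim h^{1+\alpha}.\qquad∎$$

### 5.2. Stability and convergence

*Proof of Theorem 4.1(i).* Put $\widehat Y_i=Y_{t_i}-\rho_i$. By (1.2), $\widehat Y_N=g(X_T)$ and
$$\widehat Y_i=\mathbb E_i\Big[\widehat Y_{i+1}+\frac h2f(M_{t_{i+1}})\Big]+\frac h2f(M_{t_i}).$$
Define
$$r_i=f(M_{t_i})-f(X_i,\widehat Y_i),\qquad e_i=\widehat Y_i-Y_i,\qquad d_i=f(X_i,\widehat Y_i)-f(X_i,Y_i),$$
and $e_i^\pm=e_i\pm\frac h2d_i$. By (HY), (4.1) and Proposition 5.1,
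$$\|e_N^+\|_p+\max_i\|r_i\|_p\le c\,h^{\min\{1+\alpha,\gamma\}}.\tag{5.1}$$
Subtracting (4.2) from the recursion for $\widehat Y$ gives
$$e_i^-=\mathbb E_i\Big[e_{i+1}^++\frac h2(r_i+r_{i+1})\Big].$$
Monotonicity gives $\langle e_i,d_i\rangle\le L|e_i|^2$. Since $hL\le1$, it follows that
$$|e_i|\le2|e_i^-|,\qquad|e_i^+|^2=|e_i^-|^2+2h\langle e_i,d_i\rangle\le(1+8hL)|e_i^-|^2.$$
Iterating backward from $N$, we obtain, for $i<N$,
$$|e_i|\le2e^{4LT}\,\mathbb E_i\Big[|e_N^+|+h\sum_{j=0}^N|r_j|\Big].$$
Also $\|e_N\|_p\le ch^\gamma$. Doob's inequality and (5.1) now give the required bound for $\max_i|e_i|$. Proposition 5.1 and (2.1) give it for $\max_i|\rho_i|$, and $Y_{t_i}-Y_i=\rho_i+e_i$. ∎

## 6. Convergence of the explicit-leaning schemes ($0<\theta<1/2$)

The scheme is stable in a ball of radius of order $h^{-1/(m-1)}$. Outside this ball the explicit scheme can grow doubly exponentially, as in the counterexample of [LRS]. For $\theta>0$, (4.3) limits the growth to a fixed factor per step, and Gaussian tails can compensate for this.

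We work under the hypotheses of Theorem 4.2(i). We may assume $2\le m\le3$, since an exponent $m<2$ can be replaced by $2$ at the cost of tripling $L$. Set
$$R=(8Lh)^{-1/(m-1)}.$$

### 6.1. Integrability for the scheme

The following lemma is a quantitative form of the usual local boundedness argument for monotone maps [see Brézis (1973)].

**Lemma 6.1.** *Let $G(y)=f(t,x,y,z)-f(t,x,0,z)$. If $hL\le1/4$ and $|y|\le R$, then*
$$\langle y,G(y)\rangle+h|G(y)|^2\le6L|y|^2 .$$

*Proof.* We have $|G(v)|\le L(|v|+|v|^m)$ for all $v$. Hence $e=-2hG(y)$ satisfies $|e|\le(2hL+\frac14)|y|\le|y|$. Monotonicity between $y$ and $e$, together with $m\ge2$, gives
$$\langle G(y),y-e\rangle\le\langle G(e),y-e\rangle+L|y-e|^2\le6L|y|^2+2L|y|^{m-1}|e|^2.$$
The left side equals $\langle y,G(y)\rangle+2h|G(y)|^2$. The last term on the right is at most $8Lh^2R^{m-1}|G(y)|^2=h|G(y)|^2$. ∎

**Proposition 6.2.** *For all small $h$, $\max_i(\|V_i\|_{12}+\|Y_i\|_{12})\le c$.*

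*Proof.* **Step 1. One-step bounds.** Set
$$v_i=|V_i|^2,\qquad U_i=\mathbb E_iv_{i+1}+h(1+|X_i|^2),\qquad f_i^0=f(t_i,X_i,0,Z_i).$$
Bessel's inequality gives
$$|\mathbb E_iV_{i+1}|^2+h|Z_i|^2\le\mathbb E_iv_{i+1}.\tag{6.1}$$
Since $|f_i^0|^2\le3L^2(1+|X_i|^2+|Z_i|^2)$, we have $h|f^0_i|^2\le3L^2U_i$. For small $h$, (4.3) then yields
$$|Y_i|^2\le4U_i,\qquad v_i\le9\theta^{-2}U_i.\tag{6.2}$$

We also have the identity
$$v_i=|\mathbb E_iV_{i+1}|^2+2h\langle Y_i,f_i\rangle+(1-2\theta)h^2|f_i|^2.$$
Suppose that $U_i\le R^2/4$, so that $|Y_i|\le R$. Writing $f_i=G(Y_i)+f_i^0$ and using Lemma 6.1 and (6.1), we get
$$v_i\le\mathbb E_iv_{i+1}-h|Z_i|^2+12Lh|Y_i|^2+2h|Y_i||f_i^0|+2h^2|f_i^0|^2 .$$
Now $2|Y_i||f_i^0|\le3L^2|Y_i|^2+1+|X_i|^2+|Z_i|^2$. Hence $v_i\le(1+c_1h)U_i$, with $c_1=48L+18L^2$.

Together with (6.2), this shows that in all cases
$$v_i\le\Psi(U_i),\qquad\Psi(U)=(1+c_1h)U+18\theta^{-2}(U-R^2/8)^+.$$
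If $c_1h\le1$, the function $\Psi$ is increasing and $\Lambda$-Lipschitz, with $\Lambda=20/\theta^2$.

**Step 2. Comparison with a linear recursion.** Define $\bar v_N=v_N$ and
$$\bar U_i=\mathbb E_i\bar v_{i+1}+h(1+|X_i|^2),\qquad\bar v_i=(1+c_1h)\bar U_i .$$
Then $\bar U_i\le\bar v_i\le\mathbb E_i\Xi$, where
$$\Xi=e^{c_1T}\big(v_N+T(1+\max_j|X_j|^2)\big).$$
All moments of $\Xi$ are bounded uniformly in $N$. By Step 1 and Jensen's inequality,
$$(v_i-\bar v_i)^+\le\Lambda\,\mathbb E_i(v_{i+1}-\bar v_{i+1})^++\Lambda\,\mathbb E_i(\Xi-R^2/8)^+ .$$
Consequently,
$$\|v_i\|_6\le\|\Xi\|_6+N\Lambda^N\|\Xi\|_{12}\,\mathbb P(\Xi>R^2/8)^{1/12}.\tag{6.3}$$

We have $|V_N|\le c(1+|X_N|)+ch(1+|X_N|)^m$, with $c$ depending only on $L$, and $hR^{m-1}=1/(8L)$. So there is $c_2>0$, depending only on $L$ and an upper bound for $T$, such that for small $h$
$$\{\Xi>R^2/8\}\subset\{\max_j|X_j|>c_2R\}.$$
By (HG$_a$), the last term of (6.3) is at most
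$$cN\exp\Big(\frac{T\log\Lambda}h-\frac{ac_2^2}{12}(8Lh)^{-2/(m-1)}\Big).$$
This tends to zero if $m<3$. It also tends to zero if $m=3$ and (4.4) holds with $c_*=96L/c_2^2$. The bound on $V_i$ follows, and (6.2) gives the bound on $Y_i$. ∎

### 6.2. Convergence of the scheme

*Proof of Theorem 4.2(i).* Let $(Y'_i,Z'_i)$ be the scheme with $\theta=1$. By [LRS, Theorem 4.2(i)], under (HX$_{1/2}$), (HY) and (4.1) its error $\mathrm{ERR}$ is at most $ch^{1/2}$ for small $h$. It suffices to compare the two schemes.

Proposition 6.2 and (6.1) give $\|Z_i\|_4\le ch^{-1/2}$. Since $m\le3$, it follows that
$$\|V_i-Y_i\|_4\le h\|f_i\|_4\le ch^{1/2}.\tag{6.4}$$
By (4.2),
$$V_i=\mathbb E_iV_{i+1}+hf(t_i,X_i,V_i,Z_i)+hr_i,\qquad r_i=f_i-f(t_i,X_i,V_i,Z_i).$$
By (HY), Proposition 6.2 and (6.4), $\|r_i\|_2\le ch^{1/2}$.

Let $e_i=V_i-Y_i'$, $z_i=Z_i-Z_i'$ and $d_i=f(t_i,X_i,V_i,Z_i)-f(t_i,X_i,Y_i',Z_i')$. Then
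$$\mathbb E_ie_{i+1}=e_i-h(d_i+r_i),\qquad z_i=h^{-1}\mathbb E_i[e_{i+1}\Delta W_{i+1}^\top].$$
Bessel's inequality, (HY) and Young's inequality give
$$\begin{aligned}\mathbb E_i|e_{i+1}|^2&\ge|e_i|^2-2h\langle e_i,d_i+r_i\rangle+h|z_i|^2\\&\ge(1-ch)|e_i|^2+\frac h2|z_i|^2-h|r_i|^2 .\end{aligned}$$
By (6.4), $\|e_N\|_2^2\le ch$. The discrete Gronwall lemma yields
$$\max_i\|e_i\|_2^2+h\sum_{i<N}\|z_i\|_2^2\le ch .$$
Together with (6.4), this proves the result. ∎

## Appendix

### A.1. Proof of Theorem 4.1(ii)

We use the example (1.3). Its error at time $0$ is the trapezoidal error for the function $\varphi$ in (1.4).

For $\alpha=1$, take $\sigma^2=2$. Then $\varphi''(s)=e^{-s}\ge1/e$, so the error is at least $h^2/(12e)$.

For $\alpha<1$, take
$$\varphi(s)=1-\frac s2+\kappa\sum_{j\ge0}2^{-(1+\alpha)j}\big(\cos(2\pi2^js)-1\big).$$
For small $\kappa>0$ we have $\varphi(0)=1$, and $\varphi\ge1/4$ and $\varphi'\le-1/4$ on $[0,1]$. Moreover,
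$$|\varphi'(s)-\varphi'(s')|\le c\sum_{j\ge0}2^{-\alpha j}\min\{1,2^j|s-s'|\}\le c|s-s'|^\alpha.$$
Thus $\sigma=(-2\varphi'/\varphi)^{1/2}$ is $\alpha$-Hölder, is bounded away from zero, and satisfies (1.4).

Let $N=2^n$. The trapezoidal sum of $\cos(2\pi2^js)$ is $0$ for $j<n$ and $1$ for $j\ge n$, whereas its integral is $0$. The error therefore equals
$$\kappa\sum_{j\ge n}2^{-(1+\alpha)j}\ge\kappa h^{1+\alpha}.\qquad∎$$

### A.2. Proof of Theorem 4.2(ii)

As in the counterexample of [LRS] for $\theta=0$, which follows Hutzenthaler, Jentzen and Kloeden (2011), we use a terminal value that is known at half time. Let $T=2$ and $N=2n$, and suppose that $\xi=g(X_T)$ is measurable at time $t_n=1$. For $n\le i<N$ the conditional expectations in (4.2) act trivially, and
$$|Y_i|\big(1+\theta h|Y_i|^{m-1}\big)=|Y_{i+1}|\,\big|1-(1-\theta)h|Y_{i+1}|^{m-1}\big|.\tag{A.1}$$
Since $\theta<1/2$, there is $\varrho>1$ with $\theta\varrho^m<1-\theta$. Choose $v_0\ge1$ such that
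$$\varrho+\theta\varrho^mv\le(1-\theta)v-1\qquad\text{for all }v\ge v_0.$$
The left side of (A.1) is increasing in $|Y_i|$. Hence $h|Y_{i+1}|^{m-1}\ge v_0$ implies $|Y_i|\ge\varrho|Y_{i+1}|$. By induction,
$$\mathbb E|Y_n|^2\ge\varrho^{2n}p_n,\qquad p_n=\mathbb P\big(|\xi|\ge(v_0n)^{1/(m-1)}\big).\tag{A.2}$$
The exact solution is square integrable, so it suffices to make this lower bound tend to infinity.

*Gaussian tails.* Take $d=1$, $x=0$, $b=0$, $\sigma(t)=\kappa(1-t)^+$ and $g(x)=x$. Then $\xi$ is centered Gaussian with variance $\kappa^2/3$, and
$$\log p_n\sim-\frac3{2\kappa^2}(v_0n)^{2/(m-1)}.$$
If $m>3$, the lower bound in (A.2) diverges for every $\kappa>0$, and by Remark 4.3 any prescribed (HG$_a$) holds for small $\kappa$. If $m=3$, it diverges for large $\kappa$.

*No tail condition.* Take $d=2$, the starting point $(1,0)$, $b(x)=\frac\pi2(-x^2,x^1)$ and $g(x)=|x|$, where $x=(x^1,x^2)$. Let $\sigma(x)$ have first column $(x^1)^+x/|x|$ and second column zero, with $\sigma(0)=0$. These coefficients are Lipschitz and time-homogeneous. The solution is
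$$X_t=\mathcal R_t\Big(\cos\frac{\pi t}2,\ \sin\frac{\pi t}2\Big),\qquad d\mathcal R_t=\Big(\cos\frac{\pi t}2\Big)^+\mathcal R_t\,dW_t^1,\qquad\mathcal R_0=1 .$$
Thus $\xi=\mathcal R_1$ is lognormal, and $\log p_n\ge-c(\log n)^2$ for large $n$. The lower bound in (A.2) diverges for every $m>1$. ∎

## References

Brézis, H. (1973). *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert.* North-Holland.

Briand, P. and Carmona, R. (2000). BSDEs with polynomial growth generators. *J. Appl. Math. Stochastic Anal.* **13** 207–238.

Chassagneux, J.-F. and Crisan, D. (2014). Runge–Kutta schemes for backward stochastic differential equations. *Ann. Appl. Probab.* **24** 679–720.

Crisan, D. and Manolarakis, K. (2014). Second order discretization of backward SDEs and simulation with the cubature method. *Ann. Appl. Probab.* **24** 652–678.

Debussche, A. and Romito, M. (2014). Existence of densities for the 3D Navier–Stokes equations driven by Gaussian noise. *Probab. Theory Related Fields* **158** 575–596.

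Fournier, N. and Printems, J. (2010). Absolute continuity for some one-dimensional processes. *Bernoulli* **16** 343–360.

Hutzenthaler, M., Jentzen, A. and Kloeden, P. E. (2011). Strong and weak divergence in finite time of Euler's method for stochastic differential equations with non-globally Lipschitz continuous coefficients. *Proc. R. Soc. A* **467** 1563–1576.

Li, Y., Yang, J. and Zhao, W. (2016). Convergence error estimates of the Crank–Nicolson scheme for solving decoupled FBSDEs. arXiv:1606.06560.

[LRS] Lionnet, A., dos Reis, G. and Szpruch, L. (2015). Time discretization of FBSDE with polynomial growth drivers and reaction–diffusion PDEs. *Ann. Appl. Probab.* **25** 2563–2625.

Lionnet, A., dos Reis, G. and Szpruch, L. (2018). Convergence and qualitative properties of modified explicit schemes for BSDEs with polynomial growth. *Ann. Appl. Probab.* **28** 2544–2591.

Pardoux, É. (1999). BSDEs, weak convergence and homogenization of semilinear PDEs. In *Nonlinear Analysis, Differential Equations and Control* 503–549. Kluwer.

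Pardoux, É. and Peng, S. (1992). Backward stochastic differential equations and quasilinear parabolic partial differential equations. *Lecture Notes in Control and Inform. Sci.* **176** 200–217. Springer.

Romito, M. (2017). A simple method for the existence of a density for stochastic evolutions with rough coefficients. arXiv:1707.05042.

Zhang, J. (2004). A numerical scheme for BSDEs. *Ann. Appl. Probab.* **14** 459–488.

Zhao, W., Wang, J. and Peng, S. (2009). Error estimates of the θ-scheme for backward stochastic differential equations. *Discrete Contin. Dyn. Syst. Ser. B* **12** 905–924.
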